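\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\mathrm{tr}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}

\begin{document}

\title{A short proof that the uniform design minimizes the volume of the tube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kuriki and Wynn that identifies the tube-volume optimal designs for Fourier and weighted polynomial regressions with three bases.
The criterion is the length of a spherical conic.
This conic projects onto a plane ellipse, and the Hankel property of the information matrix fixes the sum of the inverse squares of its semi-axes.
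The minimum $4\pi\sqrt{2/3}$ follows from convexity, and the minimizers from a rank-one condition.
No orbital decomposition or residue calculus is needed.
By a separate argument, we also prove the conjecture of Kuriki and Wynn for $n$ bases:
the minimum is $2\pi\sqrt{(n^2-1)/3}$, and it is attained exactly on the M\"obius orbit of the uniform design.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Consider responses $y_1,\ldots,y_N$ taken at design points $x_1,\ldots,x_N$ under the model
\[
 y_i=\beta^\top f(x_i)+\varepsilon_i,\qquad \varepsilon_i\sim N\bigl(0,\sigma^2(x_i)\bigr)\ \ \mbox{independently},
\]
with a basis vector $f(x)\in\R^n$ and a known variance function $\sigma^2(x)$.
The weighted least squares estimator $\widehat\beta$ has covariance $M^{-1}$, where $M=\sum_i f(x_i)f(x_i)^\top/\sigma^2(x_i)$ is the information matrix.
The hyperbolic confidence band
\[
 \widehat\beta^\top f(x)\pm c\sqrt{f(x)^\top M^{-1}f(x)}
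\]
depends on the design through the standard deviation and through the threshold $c$ needed for simultaneous coverage.
The volume-of-tube method \citep{Naiman86} approximates the probability of non-coverage, for large $c$, by $V(M)e^{-c^2/2}/(2\pi)$, where $V(M)$ is the length of a curve on the unit sphere.

\cite{Kuriki-Wynn19} introduced $V(M)$ as a design criterion, and called its minimizers tube-volume optimal.
Their main theorem determines the minimizers for Fourier and weighted polynomial regressions when $n=3$.
Its proof has two parts.
First, the M\"obius group is used to bring $M$ into a one-parameter family; this involves a sextic equation and two resultants.
Second, the remaining elliptic integral is bounded below by the integral of a rational function, which is evaluated by residues and shown to be monotone by a further estimate.
We know of no other earlier proof.
For general $n$, they conjectured that the minimizers again form the M\"obius orbit of the D-optimal design, and checked local optimality for $n\le 6$.

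In this paper, we replace both parts of that proof by one observation.
When $n=3$, the curve lies on a quadratic cone whose matrix has trace zero.
Such cones are classical, and are called equilateral (see, e.g., \cite{Stachel17}).
Projecting along the axis of the cone does not increase length, and leaves only the perimeter of an ellipse to be estimated.

The conjecture needs a different tool, namely the isoperimetric inequality applied to level sets.
This technique is that of \cite{Talenti76} and \cite{Bandle80}.
We use it in the form given by \cite{Nicola-Tilli22} and, for the hyperbolic plane, by \cite{Kulikov22};
\cite{Kalaj24} applies it to sublevel sets of Blaschke products.

Section \ref{sec:criterion} fixes the notation.
Section \ref{sec:n=3} contains the whole proof of the Kuriki--Wynn theorem.
Section \ref{sec:general} and the Appendix prove the conjecture, and are not needed for Section \ref{sec:n=3}.
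Section \ref{sec:summary} lists some open questions.

\section{Tube-volume criterion and the M\"obius group}
\label{sec:criterion}

We recall the formulation of \cite{Kuriki-Wynn19}.
Let $f(x)=(1,x,\ldots,x^{n-1})^\top$, $x\in\R$.
Whatever the variance function, a non-singular information matrix belongs to
\[
 \mathcal{M}=\bigl\{M=(m_{j+k})_{0\le j,k\le n-1} \mid M \mbox{ is positive definite}\bigr\},
\]
the cone of real positive definite Hankel matrices.
The problem is to minimize over $\mathcal{M}$ the length of the curve $\{\pm\psi(x)\mid x\in\R\}\subset\S^{n-1}$, that is,
\begin{equation}
\label{V}
 V(M)=2\int_{-\infty}^{\infty}\Vert\psi'(x)\Vert\,\dd x,\qquad
 \psi(x)=\frac{M^{-\frac12}f(x)}{\Vert M^{-\frac12}f(x)\Vert}.
\end{equation}

For real $a,b,c,d$ with $ad-bc\ne0$, define the $n\times n$ matrix $A=A(a,b,c,d)$ by
\begin{equation}
\label{A}
 Af(x)=(cx+d)^{n-1}f\Bigl(\frac{ax+b}{cx+d}\Bigr).
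\end{equation}
The {\it M\"obius orbit\/} of $M$ is the set of all matrices $AMA^\top$.

The Fourier regression leads to the same problem.
Its basis vector $f_F(t)$, $t\in(-\frac12,\frac12]$, is a real orthonormal basis of the span of $e^{i\pi(2j-n+1)t}$, $0\le j\le n-1$.
With $x=\tan(\pi t)$, we have $f_F(t)=Bf(x)/(1+x^2)^{(n-1)/2}$ for a non-singular $B$.
Hence its information matrices are $BMB^\top$, $M\in\mathcal{M}$, and its curve is the image of the curve (\ref{V}) under an orthogonal matrix.
The uniform design, which is D-optimal, has information matrix $I_n=\int f_Ff_F^\top\dd t$ and thus corresponds to
\begin{equation}
\label{uniform}
 M=\frac1\pi\int_{-\infty}^\infty\frac{f(x)f(x)^\top}{(1+x^2)^n}\,\dd x.
\end{equation}
When $n=3$, this is $3/8$ times
\[
 M_{1/3}=\begin{pmatrix}1&0&\frac13\\0&\frac13&0\\ \frac13&0&1\end{pmatrix}.
\]

\section{Tube-volume optimal design for $n=3$}
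\label{sec:n=3}

Throughout this section, $f(x)=(1,x,x^2)^\top$.
Let
\[
 J=\begin{pmatrix}0&0&-1\\0&2&0\\-1&0&0\end{pmatrix},\qquad
 J^{-1}=\begin{pmatrix}0&0&-1\\0&\frac12&0\\-1&0&0\end{pmatrix},\qquad
 Q=M^{\frac12}JM^{\frac12}.
\]
Like $J$, the matrix $Q$ has two positive eigenvalues and one negative eigenvalue.
Since $M$ is Hankel, $\tr\,Q=\tr(JM)=2m_2-2m_2=0$.
The eigenvalues of $Q$ can therefore be written as
\begin{equation}
\label{eigen}
 \kappa\lambda_1,\ \ \kappa\lambda_2,\ \ -\kappa,\qquad\mbox{where}\quad
 \kappa,\lambda_1,\lambda_2>0,\quad \lambda_1+\lambda_2=1.
\end{equation}

\subsection{Projection onto an ellipse}

\begin{lem}
\label{lem:ellipse}
$V(M)\ge4\pi\sqrt{2/3}$, with equality if and only if $\lambda_1=\lambda_2$.
\end{lem}

\begin{proof}
The cone $y^\top Jy=2(y_1^2-y_0y_2)=0$ consists of the distinct lines spanned by $f(x)$, $x\in\R$, and the line spanned by $(0,0,1)^\top$.
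Hence $\pm\psi(x)$ runs exactly once through $\{u\in\S^2\mid u^\top Qu=0\}$, omitting two points.
In orthonormal coordinates that diagonalize $Q$, this set is given by
\[
 \lambda_1u_1^2+\lambda_2u_2^2=u_3^2=1-u_1^2-u_2^2.
\]
It consists of two ovals, one with $u_3>0$ and one with $u_3<0$, and each projects onto the ellipse
\[
 (1+\lambda_1)u_1^2+(1+\lambda_2)u_2^2=1
\]
with semi-axes $r_j=(1+\lambda_j)^{-1/2}$.
Projection does not increase length, so
\begin{align*}
 \tfrac12V(M)
 &\ge\int_0^{2\pi}\sqrt{r_1^2\sin^2\theta+r_2^2\cos^2\theta}\;\dd\theta\\
 &\ge\int_0^{2\pi}(r_1\sin^2\theta+r_2\cos^2\theta)\,\dd\theta
 =\pi(r_1+r_2)\ge2\pi\sqrt{2/3}.
\end{align*}
The second inequality is the concavity of the square root.
The third follows from $\lambda_1+\lambda_2=1$ and the strict convexity of $(1+\lambda)^{-1/2}$, and is strict unless $\lambda_1=\lambda_2$.
If $\lambda_1=\lambda_2=\frac12$, the ovals are the circles $u_3=\pm1/\sqrt3$ of radius $\sqrt{2/3}$, and equality holds.
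\end{proof}

\subsection{Identification of the minimizers}

For $s=(s_0,s_1,s_2)^\top$, let
\[
 G(s)=ss^\top+\tfrac23(s_0s_2-s_1^2)J^{-1}.
\]
This is the Hankel matrix with entries
\begin{equation}
\label{G}
 (m_0,\ldots,m_4)=\bigl(s_0^2,\ s_0s_1,\ \tfrac13(s_0s_2+2s_1^2),\ s_1s_2,\ s_2^2\bigr).
\end{equation}

\begin{lem}
\label{lem:rank-one}
$\lambda_1=\lambda_2$ if and only if $M=G(s)$ for some $s$ with $s_0s_2>s_1^2$.
\end{lem}

\begin{proof}
For $\rho>0$, we have $M-\rho J^{-1}=M^{\frac12}(I_3-\rho Q^{-1})M^{\frac12}$.
By (\ref{eigen}), the middle factor has the positive eigenvalue $1+\rho/\kappa$, and its other two eigenvalues both vanish exactly when $\rho=\kappa\lambda_1=\kappa\lambda_2$.
Thus $\lambda_1=\lambda_2$ if and only if $M=ss^\top+\rho J^{-1}$ for some $s\in\R^3$ and $\rho>0$.
Such a matrix is Hankel if and only if $s_0s_2-\rho=s_1^2+\rho/2$, that is, $\rho=\frac23(s_0s_2-s_1^2)$.
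\end{proof}

\begin{lem}
\label{lem:orbit}
The M\"obius orbit of $M_{1/3}$ is $\{G(s)\mid s_0s_2>s_1^2\}$.
\end{lem}

\begin{proof}
Let $\xi,\eta$ be independent standard normal variables and $Z=(\xi^2,\xi\eta,\eta^2)^\top$, so that $M_{1/3}=\frac13E[ZZ^\top]$.
By (\ref{A}), $AZ=(X^2,XY,Y^2)^\top$ with $X=d\xi+c\eta$ and $Y=b\xi+a\eta$.
Hence $AM_{1/3}A^\top$ is the Hankel matrix with $m_k=\frac13E[X^{4-k}Y^k]$.
By the usual formula for normal fourth moments, these are the numbers (\ref{G}) with $s=(E[X^2],E[XY],E[Y^2])^\top$.
As $A$ varies, $(X,Y)$ takes every positive definite covariance matrix, so $s$ ranges over $s_0>0$, $s_0s_2>s_1^2$.
The condition $s_0>0$ can be dropped because $G(-s)=G(s)$.
\end{proof}

Together, the three lemmas give the main theorem of \cite{Kuriki-Wynn19} in both of its forms.

\begin{thm}
\label{thm:main}
When $n=3$, the minimum of $V(M)$ over $\mathcal{M}$ is $4\pi\sqrt{2/3}$.
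It is attained if and only if $M$ lies in the M\"obius orbit of $M_{1/3}$, or equivalently,
\[
 M=k\begin{pmatrix}
 1&r&\frac{q^2}{3}+r^2\\
 r&\frac{q^2}{3}+r^2&r(q^2+r^2)\\
 \frac{q^2}{3}+r^2&r(q^2+r^2)&(q^2+r^2)^2
 \end{pmatrix},\qquad k>0,\ \ q\ne0,\ \ r\in\R.
\]
\end{thm}

\begin{proof}
Combine Lemmas \ref{lem:ellipse}, \ref{lem:rank-one} and \ref{lem:orbit}.
For the explicit form, note that $s_0s_2>s_1^2$ if and only if $s=\pm\sqrt{k}\,(1,r,q^2+r^2)^\top$ with $k>0$ and $q\ne0$, and substitute this into (\ref{G}).
\end{proof}

In particular, the uniform design is tube-volume optimal in the Fourier regression with three bases.

\section{Tube-volume optimal design for general $n$}
\label{sec:general}

From here on, $n\ge2$ is arbitrary.
Let $\C_+=\{z=x+iy\mid y>0\}$, and for non-real $\zeta$ put
\[
 H_\zeta=\int_{-\infty}^\infty\frac{f(x)f(x)^\top}{|x-\zeta|^{2n}}\,\dd x\in\mathcal{M}.
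\]
The matrix (\ref{uniform}) of the uniform design is $H_i/\pi$.
We will show that the minimizers of $V$ are the positive multiples of the matrices $H_\zeta$.

We regard $\C_+$ as the hyperbolic plane, with length element $|\dd z|/y$ and area element $\dd\nu=\dd x\,\dd y/y^2$.
Two classical results are used.

\begin{prop}[Isoperimetric inequality; \cite{Schmidt40}, \cite{Osserman78}]
\label{prop:iso}
Let $\Omega\subset\C_+$ be a non-empty, relatively compact open set with smooth boundary of hyperbolic length $L$.
Then $L^2\ge\nu(\Omega)(\nu(\Omega)+4\pi)$, with equality only if $\Omega$ is a hyperbolic disc.
\end{prop}

\begin{prop}[Christoffel--Darboux formula; \cite{Akhiezer65}, Chapter 1]
\label{prop:CD}
For $M\in\mathcal{M}$, let $K(z,w)=f(z)^\top M^{-1}f(w)$.
There are real polynomials $P,R$ of degree at most $n$ such that
\begin{equation}
\label{CD}
 (z-w)K(z,w)=P(z)R(w)-R(z)P(w).
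\end{equation}
\end{prop}

Here $P$ and $R$ are multiples of the orthogonal polynomials of degrees $n$ and $n-1$, for any extension of $M$ to a positive definite Hankel matrix of order $n+1$.

\subsection{Extension to the upper half-plane}

Fix $M\in\mathcal{M}$, write $V=V(M)$ and $\phi(z)=M^{-\frac12}f(z)$, and define
\[
 W(z)=K(z,z),\qquad D(z)=K(z,\bar z)=\Vert\phi(z)\Vert^2,\qquad
 h(z)=1-\frac{|W(z)|^2}{D(z)^2}.
\]
The real polynomial $W$ has degree $2n-2$ and is positive on $\R$.
It therefore has $n-1$ zeros in $\C_+$, counted with multiplicity, and these are the points where $h=1$.

\begin{lem}
\label{lem:h}
(i) There is a constant $C$ such that $0\le h(z)\le Cy^2/(1+|z|)^4$, and $h(x+iy)/y^2\to4\Vert\psi'(x)\Vert^2$ as $y\to0$.

\noindent
(ii) On $\C_+$, $\Delta\log D=h/y^2$. Moreover, $\int_{\C_+}h\,\dd\nu=2\pi(n-1)$.
\end{lem}

\begin{proof}
(i) By Lagrange's identity,
\[
 h(z)=\frac{1}{D(z)^2}\sum_{j<k}|\phi_j(z)\phi_k(\bar z)-\phi_k(z)\phi_j(\bar z)|^2,\qquad
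 \Vert\psi'\Vert^2=\frac{1}{D^2}\sum_{j<k}(\phi_j'\phi_k-\phi_k'\phi_j)^2.
\]
Each difference in the first sum is $2iy$ times a polynomial in $z,\bar z$ of total degree at most $2n-4$, which equals $\phi_j'\phi_k-\phi_k'\phi_j$ on $\R$.
Since $D(z)$ is bounded below by a positive multiple of $(1+|z|)^{2n-2}$, both claims follow.

(ii) By (\ref{CD}), $yD=\Im(P\overline R)$.
Hence $R\ne0$ on $\C_+$, and $g=P/R$ is holomorphic there with $\Im g>0$ and
\begin{equation}
\label{g}
 D=|R|^2\,\frac{\Im g}{y},\qquad W=R^2g'.
\end{equation}
Thus $\Delta\log D=1/y^2-|g'|^2/(\Im g)^2=h/y^2$.
Now apply Green's formula on a large half-disc.
The polynomial $D$ is positive and even in $y$, and its part of highest degree is a multiple of $|z|^{2n-2}$.
So the flux of $\nabla\log D$ is zero through the diameter, and tends to $\pi(2n-2)$ through the semicircle.
\end{proof}

\subsection{Level sets}

For $0<\tau<1$, let
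\[
 \Omega_\tau=\{z\in\C_+\mid h(z)>\tau\},\qquad
 \mu(\tau)=\nu(\Omega_\tau),\qquad
 F(\tau)=\int_{\C_+\setminus\Omega_\tau}h\,\dd\nu.
\]
By Lemma \ref{lem:h} (i), $\Omega_\tau$ is relatively compact in $\C_+$.
Since $h$ is a non-constant rational function of $(x,y)$, its level sets have measure zero and it has finitely many critical values.
Hence $\mu$ and $F$ are continuous.
At regular values they are continuously differentiable, and the coarea formula gives
\begin{equation}
\label{coarea}
 -\mu'(\tau)=\int_{\partial\Omega_\tau}\frac{|\dd z|}{y^2|\nabla h|},\qquad F'(\tau)=-\tau\mu'(\tau).
\end{equation}

\begin{lem}
\label{lem:limits}
As $\tau\to1$, $\mu\to0$ and $F\to2\pi(n-1)$.
As $\tau\to0$, $\sqrt\tau\mu\to V$ and $F/\sqrt\tau\to V$.
\end{lem}

\begin{proof}
The first statement follows from Lemma \ref{lem:h} (ii), because $\{h=1\}$ is finite.
For the second, substitute $y=\sqrt\tau\,\eta$ and put $h_\tau(x,\eta)=h(x+i\sqrt\tau\,\eta)/\tau$. Then
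\[
 \sqrt\tau\mu=\iint_{h_\tau>1}\frac{\dd x\,\dd\eta}{\eta^2},\qquad
 \frac{F}{\sqrt\tau}=\iint_{h_\tau\le1}h_\tau\,\frac{\dd x\,\dd\eta}{\eta^2}.
\]
By Lemma \ref{lem:h} (i), $h_\tau\to4\eta^2\Vert\psi'(x)\Vert^2$, and both integrands are dominated by the integrable function $\min\{\eta^{-2},C(1+|x|)^{-4}\}$.
In the limit, both integrals over $\eta>0$ equal $2\Vert\psi'(x)\Vert$.
\end{proof}

\begin{lem}
\label{lem:ineq}
At every regular value $\tau\in(0,1)$,
\[
 \mu(\mu+4\pi)\le-2(1-\tau)F\mu',
\]
with equality only if $\Omega_\tau$ is a hyperbolic disc.
\end{lem}

\begin{proof}
The function $\frac12\log(1-h)=\log|W|-\log D$ has outward normal derivative $|\nabla h|/(2(1-\tau))$ on $\partial\Omega_\tau$, and $\Omega_\tau$ contains all $n-1$ zeros of $W$ in $\C_+$.
By Green's formula and Lemma \ref{lem:h} (ii),
\[
 \frac{1}{2(1-\tau)}\int_{\partial\Omega_\tau}|\nabla h|\,|\dd z|
 =2\pi(n-1)-\int_{\Omega_\tau}h\,\dd\nu=F.
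\]
With (\ref{coarea}) and the Cauchy--Schwarz inequality, this yields
$\bigl(\int_{\partial\Omega_\tau}|\dd z|/y\bigr)^2\le-2(1-\tau)F\mu'$.
Now use Proposition \ref{prop:iso}.
\end{proof}

\subsection{Minimization over the Hankel cone}

The next lemma describes the extremal matrices. It is proved in Appendix \ref{subsec:extremal}.

\begin{lem}
\label{lem:extremal}
Let $\zeta\in\C_+$.

\noindent
(i) $V(H_\zeta)=2\pi\sqrt{(n^2-1)/3}$.

\noindent
(ii) If $\zeta$ is the only zero of $W$ in $\C_+$, then $M=kH_\zeta$ for some $k>0$.

\noindent
(iii) The M\"obius orbit of $H_i$ is $\{kH_\zeta\mid k>0,\ \zeta\in\C_+\}$.
\end{lem}

\begin{thm}
\label{thm:general}
For $n\ge2$, the minimum of $V(M)$ over $\mathcal{M}$ is $2\pi\sqrt{(n^2-1)/3}$.
It is attained if and only if $M$ lies in the M\"obius orbit of the matrix (\ref{uniform}) of the uniform design.
\end{thm}

\begin{proof}
Consider the continuous function
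\[
 \Phi(\tau)=F^2+2F(\mu+2\pi)+\tau\mu(\mu+4\pi).
\]
By $F'=-\tau\mu'$ and Lemma \ref{lem:ineq},
\[
 \Phi'=2(1-\tau)F\mu'+\mu(\mu+4\pi)\le0
\]
for all but finitely many $\tau$.
Hence $\Phi$ is non-increasing, and Lemma \ref{lem:limits} gives
\[
 3V^2=\Phi(0+)\ge\Phi(1-)=4\pi^2(n^2-1).
\]
If equality holds, then $\Phi$ is constant, so $\Omega_\tau$ is a hyperbolic disc for every regular value $\tau$.
These discs contain all zeros of $W$ in $\C_+$, and their areas tend to zero as $\tau\to1$.
Thus $W$ has only one zero in $\C_+$, and $M$ is in the orbit by Lemma \ref{lem:extremal} (ii) and (iii).
The converse follows from Lemma \ref{lem:extremal} (i) and (iii), since $V(kM)=V(M)$.
\end{proof}

\begin{rem}
By the formula of \cite{Edelman-Kostlan95}, $V(M)/(2\pi)$ is the expected number of real zeros of $\sum_{j=0}^{n-1}\xi_jp_j(x)$, where the $p_j$ are the orthonormal polynomials of $M$ and the $\xi_j$ are independent standard normal variables.
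This number is therefore at least $\sqrt{(n^2-1)/3}$.
For the density of such zeros in terms of the Christoffel--Darboux kernel, see \cite{Antezana-etal15}.
\end{rem}

\section{Summary and remaining problems}
\label{sec:summary}

For three bases, tube-volume optimality comes down to the fact that, among ellipses with $r_1^{-2}+r_2^{-2}=3$, the circle is the shortest.
For $n$ bases, it follows from the hyperbolic isoperimetric inequality.
In the Fourier regression, the uniform design is thus both D-optimal and tube-volume optimal for every $n$.

The criterion $V$ describes the threshold of the band only asymptotically, and our results do not decide which design minimizes the exact threshold at a fixed confidence level.
They also do not cover the multivariate problem raised by \cite{Kuriki-Wynn19}.

\appendix
\section{Appendix: Proofs}

\subsection{Proof of Lemma \ref{lem:extremal}}
\label{subsec:extremal}

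\begin{proof}
(i) Let $e_j(z)=(z-\zeta)^j(z-\bar\zeta)^{n-1-j}$, $0\le j\le n-1$.
For real $x$, the angle $\omega=\arg(x-\zeta)$ runs over $(-\pi,0)$, and
\[
 e_j(x)=|x-\zeta|^{n-1}e^{i(2j-n+1)\omega},\qquad
 \dd\omega=\frac{\Im\zeta}{|x-\zeta|^2}\,\dd x.
\]
So the $e_j$ are orthogonal, with equal norms, for the weight $|x-\zeta|^{-2n}$.
The kernel $K$ of $H_\zeta$ is therefore a positive multiple of
\begin{equation}
\label{kernel}
 \sum_j e_j(z)\overline{e_j(\bar w)}=\sum_j e_j(z)e_{n-1-j}(w).
\end{equation}
It follows that $\psi(x)^\top\psi(\tilde x)=\frac1n\sum_je^{i(2j-n+1)(\omega-\tilde\omega)}$, and hence
\[
 \Vert\dd\psi/\dd\omega\Vert^2=\frac1n\sum_j(2j-n+1)^2=\frac{n^2-1}{3}.
\]
Integrating over $\omega$ gives (i).

(ii) By (\ref{g}), $g'$ vanishes to order $n-1$ at $\zeta$.
Hence the polynomial $P-g(\zeta)R$, of degree at most $n$, is a non-zero multiple of $(z-\zeta)^n$.
Conjugating its coefficients, $P-\overline{g(\zeta)}R$ is a non-zero multiple of $(z-\bar\zeta)^n$.
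Thus $P,R$ span the same space as these two powers, and by (\ref{CD}), $(z-w)K(z,w)$ is a constant multiple of
\[
 (z-\zeta)^n(w-\bar\zeta)^n-(z-\bar\zeta)^n(w-\zeta)^n.
\]
So $\zeta$ determines $M$ up to a positive factor.
The matrix $H_\zeta$ also satisfies the hypothesis, because (\ref{kernel}) equals $n(z-\zeta)^{n-1}(z-\bar\zeta)^{n-1}$ at $w=z$.
This proves (ii).

(iii) Let $\varphi(x)=(ax+b)/(cx+d)$. Then
\[
 |\varphi(x)-\varphi(i)|=\frac{|ad-bc|\,|x-i|}{|cx+d|\,|ci+d|},\qquad
 |\varphi'(x)|=\frac{|ad-bc|}{(cx+d)^2}.
\]
By (\ref{A}) and the change of variable $x\mapsto\varphi(x)$, $AH_iA^\top$ is a positive multiple of $H_{\varphi(i)}=H_{\overline{\varphi(i)}}$.
Every $\zeta\in\C_+$ is $\varphi(i)$ for an affine $\varphi$, and rescaling $(a,b,c,d)$ produces every positive multiple.
\end{proof}

\end{document}
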